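# Anosov tori in arbitrary closed 3-manifolds and in higher dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *Anosov torus* in a connected $d$-manifold $M$ is an embedded torus $T\cong\mathbb T^{d-1}$, one-sided or two-sided, that is preserved by a diffeomorphism $f$ of $M$ inducing a hyperbolic automorphism $A$ of $\pi_1T$. For a *topological* Anosov torus, $T$ is locally flat and $f$ is a homeomorphism.

**Previous results.** Rodriguez Hertz, Rodriguez Hertz and Ures [RRU] proved that a closed orientable irreducible 3-manifold contains an Anosov torus if and only if it is the mapping torus of $\pm I$ or of a hyperbolic matrix. Neofytidis and Wang [NW] removed irreducibility: a closed orientable 3-manifold contains one if and only if one of its prime summands does. Manning and Neofytidis [MN] proved a pseudo-Anosov analogue, again for orientable 3-manifolds.

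In higher dimensions, Ures and Yu [UY] considered manifolds covered by $\mathbb R^d$ and matrices $A$ with irreducible characteristic polynomial. They showed that either $T$ is $\pi_1$-injective, or it lifts to a torus in $\mathbb R^d$ whose complementary regions have a special form.

**New results.** We first remove orientability, completing the classification for closed 3-manifolds. Write $M_B$ for the mapping torus of $B\in GL_2(\mathbb Z)$. For an involution $s$ of $\mathbb T^2$, put
$$C_s=\mathbb T^2\times[-1,1]\,/\,(x,t)\sim(s(x),-t).$$
Write $C_\tau$ when $s$ is translation by a point $\tau$ of order two, and $C_-$ when $s(x)=-x$. The orbifolds
$$O_4=C_-\cup_\partial C_\tau,\qquad O_8=C_-\cup_\partial C_-=\mathbb T^3/\pm1$$
have four and eight singular points, each a cone on $\mathbb{RP}^2$. A *punctured copy* of $M_B$, $O_4$ or $O_8$ is obtained by removing small open cone neighbourhoods of all singular points and finitely many (possibly no) small open balls.

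**Theorem A.** *A closed 3-manifold contains an Anosov torus if and only if it contains a punctured copy of one of the following:*

1. *$M_B$, where $B=\pm I$, or $B$ is hyperbolic, or $\det B=-1$;*
2. *$O_4$ or $O_8$.*

This contains the classifications of [RRU] and [NW]. The second case gives closed irreducible manifolds with non-solvable fundamental group and a separating Anosov torus. Some of the models are familiar in dynamics: see [Ha] for one-sided tori in flat manifolds and [FR] for quotients of tori by involutions.

In dimension four we find a sharp criterion. Let $b^\pm$ be the positive and negative indices of the intersection form.

**Theorem B.** *Let $M$ be a closed oriented topological 4-manifold.*

1. *If $M$ contains a topological Anosov torus that is not $\pi_1$-injective, then $b^+\ge3$ and $b^-\ge3$.*
2. *If $\pi_1M$ is trivial or infinite cyclic, then $M$ contains a topological Anosov torus if and only if $b^+\ge3$ and $b^-\ge3$. In that case some power of every hyperbolic matrix in $GL_3(\mathbb Z)$ is realized.*
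3. *The K3 surface, and $N\#3(S^2\times S^2)$ for every smooth $N$, contain smooth Anosov tori. A smooth manifold homeomorphic to K3 with a nonzero Seiberg–Witten basic class contains none.*

**Theorem C.** *An Anosov torus in a closed orientable 5-manifold is non-separating. For $d\ge3$, there is a closed simply connected $d$-manifold with an Anosov torus if and only if $d\notin\{3,5\}$.*

**Theorem D.** *Let $T$ be an Anosov torus in a smooth aspherical $d$-manifold without boundary, compact or not. If $d\le6$, or if $A$ has irreducible characteristic polynomial, then $T$ is $\pi_1$-injective.*

Thus the second alternative of [UY] never occurs, and their irreducibility hypothesis is unnecessary up to dimension six. For $d=6$, ordinary cohomology leaves one case open, which we exclude using triple products with local coefficients. We do not classify the aspherical manifolds with Anosov tori when $d\ge4$.

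## 2. Preliminaries

Cohomology has rational coefficients unless stated otherwise. We freely replace $f$ by a power. We use four standard facts.

**(F1)** A hyperbolic lattice automorphism preserves no rational line or hyperplane, since either would give an eigenvalue $\pm1$. In ranks two and three it is therefore irreducible over $\mathbb Q$.

**(F2)** If $W$ is a compact oriented manifold, the image of $H^*(W)\to H^*(\partial W)$ is a graded subalgebra. By Lefschetz duality it is *Lagrangian*: it equals its own annihilator under the cup product pairing.

**(F3)** If $\dim_{\mathbb Q}V=4$, a hyperbolic lattice automorphism of $V$ preserves no Lagrangian subspace of $\bigwedge^2V$. Indeed, such a subspace is three-dimensional and consists of decomposable vectors. It is therefore $v\wedge V$ for a vector $v$, or $\bigwedge^2V'$ for a hyperplane $V'$, and (F1) applies.

**(F4)** Let $L_{ij}$ be the elementary matrix sending $e_j$ to $e_j+e_i$. The group $\Theta_m=\langle L_{ij}^2\rangle$ has finite index in $GL_m(\mathbb Z)$. Indeed, the diagonal sign matrices normalize $\Theta_m$, and together with it they generate the level two congruence subgroup.

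## 3. Proof of Theorem A

### Gluing two caps

Every linear automorphism of $\partial C_-$ extends over $C_-$. So any gluing of $C_-$ to $C_\tau$ gives $O_4$, and any gluing of $C_-$ to $C_-$ gives $O_8$.

The remaining gluings have the form $C_\tau\cup_{\rm id}C_{\tau'}$. Choose a primitive homomorphism $\ell:\mathbb T^2\to\mathbb R/\mathbb Z$ with $\ell(\tau)=\ell(\tau')=1/2$. Then $2\ell$ defines a fibration of this manifold over the circle with torus fibre. The manifold is flat and non-orientable, so the monodromy has finite order and determinant $-1$.

There are exactly two conjugacy classes of such matrices in $GL_2(\mathbb Z)$. Both occur, because the first integral homology is $\mathbb Z^2\oplus\mathbb Z/2$ when $\tau=\tau'$ and $\mathbb Z^2$ otherwise. All other matrices of determinant $-1$ have nonzero trace and are hyperbolic.

### Sufficiency

If $B$ is hyperbolic, take $A=B^2$. For $M_{\pm I}$ and for the unions of two caps, take $A=\begin{pmatrix}5&2\\2&1\end{pmatrix}$, which fixes all points of order two. In each case $A\times{\rm id}$ descends to the model and preserves a nonsingular level torus $T$.

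This map fixes every singular point, as well as an arc of regular points disjoint from $T$. Near each such point it is the linear map $A\oplus1$, of positive determinant. Cutting off a linear isotopy radially makes the map the identity near the singular points and near any finite number of these regular points. The cutoff commutes with $-I$, so it is valid at singular points.

We obtain a diffeomorphism of any punctured copy that is the identity near the boundary. It extends by the identity over any manifold containing that copy.

### Necessity

Let $T\subset M$ be an Anosov torus. If $T$ is one-sided, isotope $f$ to preserve a tubular neighbourhood and replace $T$ by its boundary. So assume $T$ is two-sided. Cut along it to obtain $W$, possibly disconnected, with $\partial W=T_+\sqcup T_-$. We may assume $f$ preserves each of $T_\pm$.

Both tori are $\pi_1$-injective in $W$. Otherwise the loop theorem exhibits one of them as the boundary of a solid torus summand. The kernel on $\pi_1$ is then an invariant infinite cyclic subgroup, contradicting (F1).

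Apply the spherical decomposition to $W$, that is, Kneser finiteness and the equivariant sphere theorem [MSY, Du] in the orientation cover. It gives finitely many disjoint spheres and two-sided projective planes with the following property. After cutting along them and coning off, each piece is either an orientable irreducible manifold $N$, or a quotient $N/\sigma$ of such a manifold by an orientation-reversing involution with at most isolated fixed points.

Let $O$ be the piece containing $T_+$, and let $N$ be the corresponding orientable manifold.

**Claim.** $N\cong\mathbb T^2\times I$.

The decomposition splits $\pi_1(W)$, based on $T_+$, as a graph of groups with edge groups of order at most two. The vertex group $G$ of $O$ has $\pi_1N$ as its orientation-preserving subgroup. Since $N$ is irreducible with nonempty incompressible toral boundary, $G$ is one-ended.

Let $P=\pi_1T_+$, and let $\phi$ be the automorphism induced by $f$, chosen so that $\phi|_P=A$. The one-ended groups $\phi^{\pm1}(G)$ fix vertices of the Bass–Serre tree. They contain $P$, which is infinite and so fixes only one vertex. Hence $\phi(G)=G$ and $\phi(\pi_1N)=\pi_1N$. Moreover, $\phi$ permutes the peripheral subgroups of $\pi_1N$, because these are the conjugates of $\pi_1T_\pm$ that lie in $G$.

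Suppose $N$ is not an $I$-bundle. Then its boundary subgroups are self-normalizing and pairwise non-conjugate. By Waldhausen's theorem [Wa, Corollary 6.5], $\phi|_{\pi_1N}$ is induced by a diffeomorphism of $N$. This diffeomorphism preserves the torus carrying $P$ and acts on it by $A$. But [RRU, Theorem 1.2] states that $\mathbb T^2\times I$ is the only compact orientable irreducible 3-manifold with nonempty incompressible toral boundary that has an Anosov torus. This is a contradiction.

So $N$ is an $I$-bundle. It is not the twisted $I$-bundle over the Klein bottle, since the centre of that group would be a $\phi$-invariant infinite cyclic subgroup of $P$. This proves the claim.

*Case 1: $O=N$.* Then $\partial O=T_+\sqcup T_-$, and $M$ contains a punctured $M_B$. The rest of $W$ is attached along spheres, so $H_1(T_+)$ and $H_1(T_-)$ inject into $H_1(W)$ with the same image. It follows that $B$ commutes with $A$. Thus $B$ is a unit in the real quadratic field $\mathbb Q[A]$, so it is $\pm I$ or hyperbolic.

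*Case 2: $O=N/\sigma$.* The two-sided torus $T_+$ has two lifts to $N$, so $\sigma$ exchanges the ends. A finite group action on $\mathbb T^2\times I$ is conjugate to a product action [MS, Theorem 8.1]. Hence we may write $\sigma(x,t)=(s(x),-t)$. The involution $s$ preserves orientation and has at most isolated fixed points, so it is conjugate to a translation or to $-I$. Therefore $O$ is $C_\tau$ or $C_-$.

In this case $T_-$ lies in a different piece, which is a cap by the same argument. So $M$ contains a punctured union of two caps, and these unions were identified above. ∎

**Remark.** Remove the eight cone neighbourhoods from $O_8$. A sphere in the result lifts to two disjoint spheres in $\mathbb T^3$, bounding balls $D$ and $-D$. These balls cannot be nested, so they are disjoint and contain no fixed point. The punctured $O_8$ is therefore irreducible. Now glue in pairs the four projective planes on each side of $T$. Gluing along incompressible surfaces preserves irreducibility, so we obtain a closed irreducible manifold with a separating Anosov torus. Its fundamental group maps onto a free group of rank four.

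## 4. Proof of Theorem B

### Part 1

Cut $M$ along $T$ to obtain $W$, with $\partial W=T_+\sqcup T_-$. Let $R$ be the image of $H^*(W)$ in $H^*(\partial W)$.

Since $T$ is not $\pi_1$-injective in $M$, one of the two tori, say $T_+$, is not $\pi_1$-injective in $W$. By (F1) the kernel has finite index. Thus $H^1(W)\to H^1(T_+)$ is zero.

Again by (F1), $H^1(W)\to H^1(T_-)$ is zero or surjective. If it were surjective, a product of three classes in $H^1(W)$ would have nonzero integral over $T_-$ and zero integral over $T_+$, contradicting (F2). So $R^1=0$, and (F2) gives $R^2=H^2(\partial W)$.

By Mayer–Vietoris, $H^2(M)\to H^2(T)$ is surjective. Hence $H_2(T)$ injects into $H_2(M)$. Its image is isotropic because $T$ can be pushed off itself. A nondegenerate form with a three-dimensional isotropic subspace has $b^\pm\ge3$.

### Two fillings of the 3-torus

Choose disjoint circles $\gamma_1,\gamma_2,\gamma_3\subset\mathbb T^3$ parallel to the coordinate axes. For $\varepsilon\in\{0,-1\}$, form $K_\varepsilon$ by attaching 2-handles to $\mathbb T^3\times[0,1]$ along the circles $\gamma_i\times1$, with framing $\varepsilon$ relative to the constant framing. Write $\partial K_\varepsilon=\mathbb T^3\sqcup\Sigma_\varepsilon$.

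**Lemma 1.** *Every element of $\Theta_3$ extends over $K_0$, and every element of $SL_3(\mathbb Z)$ extends over $K_{-1}$, by a diffeomorphism that is the identity on $\Sigma_\varepsilon$.*

The second assertion uses the fishtail trick [Go, Lemma 2.2].

*Proof.* Let $\{i,j,k\}=\{1,2,3\}$, and choose coordinates with $\gamma_i\subset\{x_j=0\}$. The map $L_{ij}$ is isotopic to $g(x)=x+\rho(x_j)e_i$, where $\rho:[0,1]\to[0,1]$ equals $0$ near $0$ and $1$ near $1$.

Attach only the handle along $\gamma_i$, and let $Y$ be the new boundary. The map $g\times{\rm id}$ extends by the identity over this handle. It suffices to show that $g$ (for $\varepsilon=-1$), or $g^2$ (for $\varepsilon=0$), is isotopic to the identity on $Y$. We can then absorb the isotopy in a collar and extend by the identity over the other two handles.

For $\varepsilon=-1$,
$$Y=\mathbb T^2\times[0,1]/(y,1)\sim(Dy,0),$$
where the interval coordinate is $x_j$, and $De_i=e_i$, $De_k=e_k\pm e_i$. The maps
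$$(y,x_j)\longmapsto\big(y+r(\rho(x_j)e_i\mp e_k),\,x_j\big),\qquad0\le r\le1,$$
respect the gluing and join the identity to $g$.

For $\varepsilon=0$, we have $Y=\partial(F\times D^2)\cong\#^2(S^1\times S^2)$, where $F$ is the punctured $(x_j,x_k)$-torus. The map $g$ preserves orientation and acts trivially on $\pi_1Y=\pi_1F$. By Laudenbach [La], such mapping classes form a group $(\mathbb Z/2)^2$. So $g^2$ is isotopic to the identity. ∎

**Lemma 2.** *We have $\Sigma_0\cong S^3$, and $\Sigma_{-1}$ is an integral homology sphere with Rokhlin invariant one.*

*Proof.* Zero surgery on $\gamma_3$ gives $\partial(F\times D^2)$, the open book with page $F$ and trivial monodromy. The curves $\gamma_1,\gamma_2$ lie on different pages and are the standard generating curves of $F$. Handles attached along them cancel the 1-handles of $F\times D^2$, so $\Sigma_0=S^3$.

With framing $-1$, these two surgeries change the monodromy to the product of the two Dehn twists. This gives $S^3$ with trefoil binding. Changing the framing of $\gamma_3$ to $-1$ is then $\pm1$ surgery on the trefoil, whose Arf invariant is one. ∎

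By Freedman [FQ], $\Sigma_{-1}$ bounds a compact contractible topological manifold $\Delta$. Put
$$E_0=K_0\cup D^4,\qquad E_{-1}=K_{-1}\cup\Delta,$$
and define
$$X_0=E_0\cup_{\rm id}(-E_0),\qquad X_1=E_0\cup_{L_{12}}(-E_0),\qquad X_2=E_0\cup_{\rm id}(-E_{-1}).$$

By Lemma 1 and (F4), every hyperbolic matrix has a power that extends from the middle torus over both halves of each $X_i$. The extension is the identity on a 4-ball, and it is smooth on $X_0$ and $X_1$. Consequently every connected sum $N\#X_i$ contains an Anosov torus realizing such a power.

Each $X_i$ is simply connected and has Euler characteristic $8$. By Part 1, $b^+(X_i)=b^-(X_i)=3$.

The cobordism $K_\varepsilon$ is simply connected and its second homology comes from $\mathbb T^3$, so its intersection form vanishes. Thus $E_0$, turned upside down, is a 4-ball with three evenly framed 2-handles. Its double $X_0$ is diffeomorphic to $\#^3(S^2\times S^2)$ [GS, §5.1].

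It also follows that $K_\varepsilon$ has a unique spin structure. Let $s_\varepsilon$ be its restriction to $\mathbb T^3$. Changing a framing by one switches the spin structure that extends over the handle, so
$$s_0-s_{-1}=(1,1,1)\in H^1(\mathbb T^3;\mathbb Z/2).$$
By Lemma 1, $s_{-1}$ is invariant under $SL_3(\mathbb Z)$. Since $L_{12}$ moves $(1,1,1)$, it moves $s_0$.

The spin structures therefore fail to match in both $X_1$ and $X_2$, and these manifolds have odd intersection forms. The Kirby–Siebenmann invariant $\mathrm{ks}(X_1)$ is zero because $X_1$ is smooth. Since $X_2$ is smooth outside $\Delta$, $\mathrm{ks}(X_2)$ is the Rokhlin invariant of $\Sigma_{-1}$, which is one.

### Part 2

Necessity follows from Part 1. For sufficiency, first let $M$ be simply connected, with intersection form $Q$ and $b^\pm\ge3$.

Freedman's theorem [FQ, §10.1] classifies closed simply connected 4-manifolds by $Q$ and $\mathrm{ks}$. All pairs occur, subject to $\mathrm{ks}=\operatorname{sign}(Q)/8\bmod 2$ for even $Q$.

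If $Q$ is odd of rank six, then $M$ is homeomorphic to $X_1$ or $X_2$. Otherwise the classification of indefinite unimodular forms gives
$$Q\cong Q'\oplus3\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
with $Q'$ of the same parity as $Q$. Then $M\cong N\#X_0$ for a suitable $N$. In either case $M$ has the required tori.

If $\pi_1M=\mathbb Z$, the condition $b^\pm\ge3$ says that $b_2-|\operatorname{sign}|\ge6$. Under this condition, Hambleton and Teichner [HT] proved that $M\cong(S^1\times S^3)\#M_0$ with $M_0$ simply connected. The previous case gives an $X_i$ summand.

### Part 3

We have already treated $N\#X_0$. The K3 surface is a union of two copies of the complement of a regular fibre in the rational elliptic surface. Every orientation-preserving diffeomorphism of the boundary 3-torus extends over this complement [GS, Theorem 8.3.11]. So that torus is Anosov.

Now suppose $M$ is smooth, is homeomorphic to K3, and contains a smooth Anosov torus $T$. We use the standard properties of basic classes [GS, §2.4].

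By the proof of Part 1, $V=H_2(T)\subset H_2(M)$ is isotropic of dimension three. It is spanned by embedded tori of square zero. By the adjunction inequality, the Poincaré dual $\kappa$ of any basic class lies in $V^\perp$. Also $\kappa^2\ge2\chi+3\operatorname{sign}=0$. Since $b^+=3$, the form on $V^\perp/V$ is negative definite. Hence $\kappa\in V$.

There are finitely many basic classes, so a power of $f$ fixes $\kappa$. But $f$ acts on $V$ by $\bigwedge^2A$, which is hyperbolic because $A$ has rank three. Thus $\kappa=0$. ∎

Infinitely many smooth structures on K3 have nonzero basic classes [FS]. So the existence of an Anosov torus depends on the smooth structure.

## 5. Proof of Theorem C

If an Anosov torus separated a closed orientable 5-manifold, (F2) applied to one side would give an invariant Lagrangian in $\bigwedge^2\mathbb Q^4$. This contradicts (F3). In particular, there are no simply connected examples for $d=5$. Theorems A and B settle $d=3$ and $d=4$.

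Let $d=4+m$ with $m\ge2$. Take the diffeomorphism $f$ of $X_0$ constructed above, which is the identity on a ball $D^4$ disjoint from the torus. In $Z=D^4\times\mathbb T^m$, let $c_l$ be the $l$th coordinate circle through $0$ over $p_l$, where the $p_l$ are distinct interior points of $D^4$. Let $Z'$ result from surgery on all the $c_l$.

We claim that ${\rm id}\times L_{ij}^2$ extends from $\partial Z'$ over $Z'$. The map
$$g(p,x)=(p,x+\rho(x_j)e_i)$$
is the identity near $c_l$ for $l\ne j$. It therefore acts on the manifold obtained by surgery on those circles. There $c_i$ is null-homotopic, so $g(c_j)$ is homotopic, and hence isotopic, to $c_j$.

After an isotopy relative to the boundary, $g$ fixes $c_j$ pointwise and acts on a tubular neighbourhood by a loop in $SO(d-1)$. Since $\pi_1SO(d-1)=\mathbb Z/2$, we can make $g^2$ the identity on this neighbourhood. It then extends across the last surgery, proving the claim.

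By (F4), ${\rm id}\times B$ extends over $Z'$ for some hyperbolic $B$. Thus $f\times B$ extends over
$$\big((X_0\setminus\operatorname{int}D^4)\times\mathbb T^m\big)\cup Z'.$$
This manifold is simply connected and contains the Anosov torus $\mathbb T^3\times\mathbb T^m$. ∎

## 6. Proof of Theorem D

Put $n=d-1$, and suppose the kernel of $\pi_1T\to\pi_1M$ has rank $b>0$. By (F1), $b\ge2$. Since $\pi_1M$ is torsion-free, the image is $\mathbb Z^{n-b}$.

Pass to the cover corresponding to the orientation-preserving subgroup of this image, replacing $T$ by a cover of degree at most two and lifting $f$. We may now assume that $M$ is oriented, that $M\simeq\mathbb T^{n-b}$, and that $\pi_1T\to\pi_1M$ is onto. Since $H_n(M;\mathbb Z)=0$, the torus bounds a compact side $W$ and a noncompact side $W'$. Both are $f$-invariant.

### Step 1. Reduction to one case

Write $H=H^*(T)=\bigwedge V$. The ring $H^*(M)$ embeds in $H$ as $H_0=\bigwedge V_0$, where $V_0\subset V$ has codimension $b$. By Mayer–Vietoris, $H^*(W)$ and $H^*(W')$ embed as invariant subalgebras $R,R'$ with
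$$R+R'=H,\qquad R\cap R'=H_0.$$
Thus $H/H_0=R/H_0\oplus R'/H_0$. The left side is free over the local ring $H_0$, so both summands are free.

Let bars denote images in $\bar H=H/V_0H=\bigwedge(V/V_0)$. Then $\bar H=\bar R\oplus\bar R'$ in positive degrees. By (F2), $\dim R=2^{n-1}$, so $\dim\bar R=2^{b-1}$.

The subalgebra $\bar R$ does not contain the top class of $\bar H$. Otherwise, multiplication by the top class of $H_0$ would put the top class of $H$ in $R$. Hence $\bar R$ is Lagrangian.

Both $\bar R$ and $\bar R'$ are proper subalgebras, so
$$V/V_0=\bar R^1\oplus\bar R'^1$$
is a decomposition into nonzero invariant subspaces. This proves the theorem when $A$ is irreducible.

In general, (F1) gives $b\ge4$, and (F3) excludes $b=4$. If $d\le6$, the only remaining case is $b=n=5$, with $M$ contractible. We assume this from now on.

### Step 2. The cohomology of one side

We have $V=V_1\oplus V_2$, with $\dim V_1=2$ and $\dim V_2=3$. Relabel $R,R'$ as $R_1,R_2$ so that $V_i\subset R_i$. In degrees one to four, each $R_i$ has total dimension $15$. Let $U$ be the component of $M\setminus T$ corresponding to $R_1$. It may be either side.

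The summand $V_1\otimes V_2\subset H^2$ is irreducible. To see this, write its eigenvalues as $\lambda_i\mu_j$. The Galois group is transitive on the pairs $(i,j)$, because the degrees two and three are coprime. A coincidence between two products would give $\lambda_1/\lambda_2=\mu_k/\mu_j$. Multiplying the conjugates of this equation under an element of order three gives $(\lambda_1/\lambda_2)^3=1$, contrary to hyperbolicity.

The other summands of $H^2$ have dimensions one and three. Hence $V_1\otimes V_2$ lies in $R_1$ or in $R_2$.

Write $(i,j)$ for $\bigwedge^iV_1\otimes\bigwedge^jV_2$. If $R_2$ contained $(1,1)$, it would contain $(0,1),(0,2),(0,3),(1,1),(1,2)$, of total dimension $19>15$. So $R_1$ contains $(1,1)$, and hence contains
$$(1,0),\ (2,0),\ (1,1),\ (2,1),\ (2,2).$$
These have total dimension $15$. The Betti numbers of $U$ are therefore
$$1,\ 2,\ 7,\ 3,\ 3,\ e,\ 0,\qquad e\in\{0,1\}.\tag{1}$$

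Choose a basis $t_1,t_2,t_3$ of $V_2$. The coboundary $\delta:H^1(T)\to H^2_c(U)$ is injective on $V_2$. By (1) and Poincaré duality, the classes $\delta t_i$ form a basis of $H_c^2(U)$.

### Step 3. These classes persist with local coefficients

Let $\Gamma=H_1(U;\mathbb Z)/\text{torsion}\cong\mathbb Z^2$. The map $f$ acts hyperbolically on $\Gamma$. Let $S=\mathbb C[\Gamma]$, with augmentation ideal $\mathfrak m$.

The homology $H_*(U;S)$ is finitely generated over $S$. This is clear if $\bar U$ is compact. Otherwise, note that the contractible manifold $M$ has no cohomology at infinity in degrees one to four, by Poincaré duality. So the $\Gamma$-cover is trivial over some manifold neighbourhood of infinity. That neighbourhood has finitely generated homology by Mayer–Vietoris, and the rest of $\bar U$ is a compact manifold. Finite generation follows.

Over the local ring $S_{\mathfrak m}$, the chain complex of $U$ is consequently equivalent to a minimal finite free complex $F_*$, whose ranks are the numbers (1).

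Let $r_k$ be the rank of $H_k(U;S)$. It equals $\dim H_k(U;\mathbb C_\alpha)$ for a generic character $\alpha$ of $\Gamma$. Clearly $r_0=r_6=0$. For generic $\alpha$, the local system is acyclic on $T$. Together with the vanishing at infinity, this gives
$$H_c^2(U;\mathbb C_\alpha)\cong H^2(U;\mathbb C_\alpha).$$
Thus $r_4=r_2$ by duality. The Euler characteristic now gives $2r_4\ge6-e\ge5$. Since $F_4$ has rank three, $r_4=3$, and both differentials adjacent to $F_4$ vanish.

It follows that
$$\mathcal E=H_c^2(U;S)\cong H_4(U;S)$$
is free of rank three after localization at $\mathfrak m$, and that its reduction modulo $\mathfrak m$ is $H_c^2(U;\mathbb C)$. Choose $u_1,u_2,u_3\in\mathcal E$ reducing to $\delta t_1,\delta t_2,\delta t_3$. They form a basis of $\mathcal E_{\mathfrak m}$.

### Step 4. The triple product

Write $u_i(\alpha)$ for the specialization of $u_i$ at a character $\alpha$, and set
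$$c_{ijk}(\alpha,\beta)=\int_Uu_i(\alpha)\smile u_j(\beta)\smile u_k(\alpha^{-1}\beta^{-1}).$$
These are Laurent polynomials on $(\mathbb C^*)^4$, since the cup product can be formed before specializing. Put $\alpha=\exp x$ and $\beta=\exp y$, with $x,y\in V_1\otimes\mathbb C$. We claim that
$$c_{ijk}(\alpha,\beta)=\int_Tx\wedge t_i\wedge y\wedge t_j\wedge t_k+O(3),\tag{2}$$
where $O(3)$ denotes terms of degree at least three in $(x,y)$, and $T$ is oriented as $\partial\bar U$.

Represent $V_1\otimes\mathbb C$ linearly by closed forms on $\bar U$ that are constant forms on a collar of $T$. Represent $t_i$ by a constant form, and cut it off in the collar to obtain $\tilde t_i$.

Work modulo terms of degree three. With the appropriate convention for holonomy, twisted cohomology is computed by $d_x=d+x\wedge$. Represent $u_i$ by a $d_x$-closed form $u_i(x)$, compactly supported in $U$, with $u_i(0)=d\tilde t_i$. Then
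$$v_i(x)=u_i(x)-d_x\tilde t_i$$
is $d_x$-closed and has compact support in $\bar U$. It vanishes at $x=0$ and equals $-x\wedge t_i$ near $T$. With $z=-x-y$, Stokes' theorem gives
$$\begin{aligned}
\int_Uu_i(x)u_j(y)u_k(z)&=\int_Uv_i(x)v_j(y)u_k(z)\\
&=\int_Uv_i(x)v_j(y)v_k(z)+\int_Tv_i(x)v_j(y)t_k.
\end{aligned}$$
The first term in the last line is $O(3)$, which proves (2).

So the leading term of the tensor $c=(c_{ijk})$ is $\omega(x,y)\,\epsilon$, where $\omega$ is a nonzero alternating form on $V_1$ and $\epsilon\in(\mathbb C^3)^{\otimes3}$ is the determinant tensor.

### Step 5. An impossible invariant divisor

Each of the three Hermitian contractions of $\epsilon$ with itself is a scalar matrix. By the Kempf–Ness criterion [KN], its orbit under $SL_3(\mathbb C)^3$ is closed. Hence there is a homogeneous invariant polynomial $\mathcal I$ of positive degree with $\mathcal I(\epsilon)\ne0$. By (2),
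$$J(\alpha,\beta)=\mathcal I(c(\alpha,\beta))$$
is a nonzero Laurent polynomial that vanishes at $(1,1)$.

We may assume $f$ preserves orientation. It induces a semilinear automorphism of $\mathcal E$, which carries the $u_i$ to another basis of $\mathcal E_{\mathfrak m}$. Let $\Phi$ be the induced automorphism of the space of pairs of characters.

By naturality of cup products, $c\circ\Phi$ is obtained from $c$ by changes of basis in its three factors. These changes are regular and invertible at $(1,1)$. They multiply $\mathcal I$ by powers of their determinants. So $J\circ\Phi$ and $J$ differ by a unit in the local ring at $(1,1)$.

Therefore $\Phi$ permutes the finitely many irreducible factors of $J$ that vanish at $(1,1)$. There is at least one such factor $p$, and some power of $\Phi$ fixes it up to a scalar multiple of a monomial. The differences of the exponent vectors of $p$ then form a finite subset of $\Gamma\oplus\Gamma$ that is invariant under a power of $f_*\oplus f_*$. This subset contains a nonzero vector because $p$ is not a monomial.

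A hyperbolic automorphism has no nonzero periodic vector. This contradiction proves Theorem D. ∎

## References

- [Du] M. J. Dunwoody, *An equivariant sphere theorem*, Bull. London Math. Soc. 17 (1985).
- [FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.
- [FR] T. Fisher, M. A. Rodriguez Hertz, *Quasi-Anosov diffeomorphisms of 3-manifolds*, arXiv:0709.0072.
- [FS] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).
- [Go] R. Gompf, *More Cappell–Shaneson spheres are standard*, Algebr. Geom. Topol. 10 (2010).
- [GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, AMS, 1999.
- [Ha] A. Hammerlindl, *Constructing center-stable tori*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
- [HT] I. Hambleton, P. Teichner, *A non-extended hermitian form over $\mathbb Z[\mathbb Z]$*, Manuscripta Math. 93 (1997).
- [KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, 1979.
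- [La] F. Laudenbach, *Topologie de la dimension trois: homotopie et isotopie*, Astérisque 12 (1974).
- [MN] J. Manning, C. Neofytidis, *Pseudo-Anosov surfaces and dynamics in 3-manifolds*, arXiv:2503.02873.
- [MS] W. Meeks, P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).
- [MSY] W. Meeks, L. Simon, S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).
- [NW] C. Neofytidis, S. Wang, *Invariant incompressible surfaces in reducible 3-manifolds*, Ergodic Theory Dynam. Systems 39 (2019).
- [RRU] F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, *Tori with hyperbolic dynamics in 3-manifolds*, J. Mod. Dyn. 5 (2011); arXiv:1011.3165.
- [UY] R. Ures, T. Yu, *Partially hyperbolic dynamics on $\mathbb T^4$: existence of compact center-unstable leaves*, arXiv:2603.14753.
- [Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
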